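\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\XX}{\mathcal X}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\EE}{\mathcal E}
\newcommand{\Hs}{\boldsymbol H_\sigma}
\newcommand{\Vs}{\boldsymbol V_\sigma}
\newcommand{\dd}{\mathrm d}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\lp}{\lambda_\perp}

\begin{document}
\title[The mixing threshold for the Allen--Cahn--Navier--Stokes system]
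{Exponential mixing and its sharp threshold for the stochastic Allen--Cahn--Navier--Stokes system with singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional stochastic Allen--Cahn--Navier--Stokes system with a potential of Flory--Huggins type and a velocity noise acting on sufficiently many low modes. Uniqueness of the invariant measure was known for Dirichlet conditions and large diffusion coefficient $\beta$, with no rate of convergence. We treat every $\beta>0$ and both boundary conditions. In the Neumann case, uniqueness and exponential mixing hold exactly when they hold for a one-dimensional diffusion. In the Dirichlet case, the system is exponentially mixing if and only if a Lyapunov exponent, determined by the decay rate of a passive scalar, is negative. When this exponent is positive there are at least three ergodic invariant measures.
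\end{abstract}
\maketitle

\section{Introduction}
In a diffuse interface description of a binary fluid, the composition is recorded by an order parameter $\ph\in[-1,1]$. The flow transports $\ph$, and $\ph$ acts back on the flow through capillary forces. The standard bulk energy is the Flory--Huggins potential
\begin{equation}\label{FH}
F_{\log}(r)=\frac\Theta2\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]-\frac{\Theta_0}2r^2,\qquad 0<\Theta<\Theta_0,
\end{equation}
where $\Theta$ is the temperature. With random fluctuations in both equations, the model on a bounded domain $\OO\subset\mathbb R^2$ is
\begin{equation}\label{sys}
\begin{cases}
\dd u+[-\nu\Delta u+(u\cdot\nabla)u+\nabla p-w\nabla\ph]\,\dd t=G_1(u)\,\dd W,\qquad \operatorname{div}u=0,\\
\dd\ph+[u\cdot\nabla\ph+w]\,\dd t=\sum_kg_k(\ph)\,\dd B_k,\qquad w=-\beta\Delta\ph+F'(\ph).
\end{cases}
\end{equation}
On $\partial\OO$ we impose $u=0$, and either $\partial_n\ph=0$ (Neumann case) or $\ph=0$ (Dirichlet case).

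Well-posedness of \eqref{sys} is due to Di Primio, Grasselli and Scarpa \cite{DGS}. The closest work to ours is that of Di Primio, Scarpa and Zanella \cite{DSZ}, who constructed the Markov semigroup and its invariant measures. Their main results \cite[Theorems 6.12 and 6.14]{DSZ} give uniqueness and asymptotic stability, without a rate, in the Dirichlet case. They require that $G_1$ excite enough low modes and that $\beta$ be large. For the Allen--Cahn equation without a fluid, uniqueness is proved in \cite{SZ1} under strong dissipation, and in \cite{SZ2} in dimension one for a noise acting on all spatial modes. For the Navier--Stokes equations alone, exponential mixing with multiplicative noise is a theorem of Odasso \cite{Od}, which we use.

It is natural to ask whether large $\beta$ is really needed. The answer depends on the boundary condition. In the Neumann case $\beta$ plays no role: $\ph$ is trapped between two solutions of a scalar equation, whatever the velocity does. In the Dirichlet case the set $\{\ph=0\}$ is invariant, and the behaviour is decided by
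\begin{equation}\label{exponent}
\lp=-F''(0)-\frac12\sum_kg_k'(0)^2-\Lambda .
\end{equation}
Here $\Lambda>0$ is the decay rate of a passive scalar with diffusivity $\beta$, absorbed at the boundary and advected by the stationary Navier--Stokes flow.

That the sign of a transverse exponent governs the stability of an invariant set is a known principle: see \cite{Ben,FS1,FS2} for general criteria, \cite{BR} for reaction--diffusion equations, and \cite{CZH,BBP,HS} for finite-dimensional fluid models. Two difficulties arise for \eqref{sys}. First, the feedback on $u$ destroys order preservation, and the noise on $\ph$ may vanish identically, so it is not clear that $\ph$ ever becomes small. We let the velocity noise imitate a strongly stirring flow, combining the large-drift analysis of \cite{BHN} with a change of measure in the style of \cite{GMR}. Second, $\Lambda$ is defined by an operator norm, whereas non-uniqueness needs a lower bound along a particular solution in a rough flow. We obtain it from a logarithmic functional of Donsker--Varadhan type \cite{DV}. We also borrow the Lyapunov construction of \cite{HMS}, and the use of comparison principles in ergodic theory, for which see \cite{BS}.

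\smallskip
\textbf{Main results.} Let $\nu,\beta>0$ be arbitrary and let $G_1$ excite sufficiently many modes.
\begin{itemize}
\item In the Neumann case, \eqref{sys} has a unique invariant measure if and only if the scalar equation \eqref{sde} does. It is exponentially mixing whenever $\sum_kg_k^2>0$ on $(-1,1)$. See Theorem~\ref{thN}.
\item In the Dirichlet case, \eqref{sys} is exponentially mixing if and only if $\lp<0$, and it has at least three ergodic invariant measures if $\lp>0$. No non-degeneracy of the $g_k$ is assumed. See Theorem~\ref{thD}.
\item We find the optimal condition on $\beta$ for mixing that does not involve $\nu$ or $G_1$. We also show that uniqueness fails for all small $\beta$ as soon as $F''(0)+\frac12\sum_kg_k'(0)^2<0$. See Corollary~\ref{corD}.
\end{itemize}
Mixing holds in the Wasserstein distance of the energy norm, from every initial state, and the limit measure is identified. One point is left open: at $\lp=0$ we prove that exponential mixing fails, but we do not decide uniqueness.

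\smallskip
\textbf{Plan of the paper.} Section~\ref{s2} fixes the setting. Section~\ref{s3} reduces mixing to the decay of the order parameter. Sections~\ref{s4} and~\ref{s5} treat Neumann and Dirichlet conditions. The energy estimates are proved in Appendix~\ref{app}.

\section{Mathematical setting}\label{s2}
\subsection{Notation}
The domain $\OO$ is bounded, connected and smooth. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\OO)$, and $\|\cdot\|_p$ for the $L^p$ norm. The spaces $\Hs$ and $\Vs$ are the closures in $L^2$ and $H^1$ of the compactly supported smooth solenoidal fields. The Stokes eigenvalues are $\alpha_1\le\alpha_2\le\dots$, and $\Pi_M$ is the projection on the first $M$ Stokes modes. The Dirichlet eigenvalues of $-\Delta$ are $\lambda_1<\lambda_2\le\dots$, and $e_1>0$ is the first eigenfunction, with $\|e_1\|=1$.

Let $V_1=H^1(\OO)$ in the Neumann case and $V_1=H^1_0(\OO)$ in the Dirichlet case, and let $V_2$ be the corresponding domain of $\Delta$. The state space and the energy are
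\[
\XX=\Hs\times\{y\in V_1:|y|\le1\},\qquad \HH(z)=\|x\|^2+\beta\|\nabla y\|^2,\quad z=(x,y)\in\XX .
\]
We denote by $\mathcal W$ the 1-Wasserstein distance for the norm of $\Hs\times V_1$, and by $\mathcal W_b$ the one for this distance truncated at $1$. The same symbols are used on $\Hs$.

Positive constants $c,C$, and continuous local martingales $\MM$ starting from $0$, may change from line to line. We use the following fact without comment. If a non-negative continuous process is bounded by $r+\MM$, then its mean at bounded stopping times is at most $r$, and its supremum exceeds $R$ with probability at most $r/R$.

\subsection{Assumptions}
The process $W$ is a cylindrical Wiener process on a separable Hilbert space $U_1$, and the $B_k$ are independent Brownian motions, independent of $W$. We work under the hypotheses of \cite{DSZ}.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $F\in C([-1,1])\cap C^2(-1,1)$ is bounded below, $F'(0)=0$, $F''\ge-L_F$ with $L_F>0$, and $F'(r)\to\pm\infty$ as $r\to\pm1$.
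\item $G_1:\Hs\to\mathcal L_{HS}(U_1,\Hs)$ satisfies $\|G_1(x)\|_{HS}^2\le L_1$ and $\|G_1(x)-G_1(x')\|_{HS}^2\le L_1\|x-x'\|^2$.
\item $g_k(\pm1)=0$ and $L_2:=\sum_k(\|g_k\|_{W^{1,\infty}}^2+\|F''g_k^2\|_\infty+\|F'g_k\|_\infty^2)<\infty$. In the Dirichlet case, $g_k(0)=0$.
\item Either $G_1$ is also Lipschitz from $\Vs^*$ to $\mathcal L_{HS}(U_1,\Vs^*)$, or $F''$ and the $g_k$ satisfy the conditions \cite[(A5)--(A6)]{DSZ}.
\item There are $M\in\mathbb N$ and a bounded measurable $G_1^{-1}:\Hs\to\mathcal L(\Hs,U_1)$ with $G_1(x)G_1^{-1}(x)=\Pi_M$ for all $x$.
\end{enumerate}
Assumption (A4) is used only through Theorem~\ref{wp}. The condition $g_k(0)=0$ is not written in \cite{DSZ}, but it is no restriction: by Lemma~\ref{compat}, the solutions considered there cannot exist without it. We set
\[
a(r)=\sum_kg_k(r)^2,\qquad \kappa=L_F+\tfrac12L_2 .
\]

\subsection{Known results}
\begin{thm}[{\cite{DGS}; \cite[Sections 3--4 and Proposition B.1]{DSZ}}]\label{wp}
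Assume (A1)--(A4). For every $z\in\XX$, system \eqref{sys} has a unique strong solution $Z=(u,\ph)$ with $Z(0)=z$. It satisfies $|\ph|<1$ a.e., and for every $T$ the norms of
\begin{equation}\label{class}
u\in L^\infty(0,T;\Hs)\cap L^2(0,T;\Vs),\quad \ph\in L^\infty(0,T;V_1)\cap L^2(0,T;V_2),\quad F'(\ph)\in L^2(0,T;L^2)
\end{equation}
have all moments. The solutions define a Feller Markov semigroup $P$ on $\XX$, and
\begin{equation}\label{Fp}
\E\int_0^t\|F'(\ph)\|^2\le C(1+t+\HH(z)).
\end{equation}
\end{thm}
Let $v^x$ be the solution of the Navier--Stokes equations starting from $x$, that is, of the first line of \eqref{sys} without the term $w\nabla\ph$.
\begin{thm}[{\cite[Section 3]{Od}}]\label{odasso}
There is $M_*=M_*(\nu,L_1,\OO)$ such that, under (A2) and (A5) with $M\ge M_*$, the Navier--Stokes equations have a unique invariant measure $\mu$. It has a finite second moment, and $\mathcal W_b(\operatorname{Law}v^x(t),\mu)\le Ce^{-ct}(1+\|x\|^2)$.
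\end{thm}
\emph{From now on (A1)--(A5) hold with $M\ge M_*$.}
\begin{defin}
The semigroup $P$ is \emph{exponentially mixing} if there are an invariant measure $\vartheta$ and $c,C>0$ such that
\[
\mathcal W(P_t^*\delta_z,\vartheta)\le Ce^{-ct}(1+\HH(z))\qquad\forall\,t\ge0,\ z\in\XX .
\]
In this case $\vartheta$ is the only invariant measure.
\end{defin}

\section{Results on the Allen--Cahn--Navier--Stokes system}\label{s3}
\subsection{Compatibility and energy estimates}
By \eqref{class} and the Ladyzhenskaya inequality, the drift $f=-u\cdot\nabla\ph-w$ of $\ph$ has all moments in $L^2(0,T;L^2)$. In particular, It\^o's formula can be applied to $\ph$ at almost every point of $\OO$.

\begin{lem}\label{compat}
In the Dirichlet case, drop the condition $g_k(0)=0$ from (A3). If \eqref{sys} has a solution whose norms in \eqref{class} have all moments, then $g_k(0)=0$ for all $k$.
\end{lem}
\begin{proof}
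Let $R_n$ be the projection on the first $n$ Dirichlet eigenfunctions. It\^o's formula for $\|\nabla R_n\ph\|^2$ gives
\[
\E\int_0^T\sum_k\|\nabla R_ng_k(\ph)\|^2\le\E\|\nabla\ph(T)\|^2+2\,\E\int_0^T\|\Delta\ph\|\|f\| .
\]
Letting $n\to\infty$, we get $g_k(\ph)\in H_0^1$ almost everywhere in $\Omega\times(0,T)$. Since also $g_k(\ph)-g_k(0)\in H^1_0$, the constant $g_k(0)$ vanishes.
\end{proof}

Write $\HH(t)=\HH(Z(t))$ and $\DD=\nu\|\nabla u\|^2+\beta^2\|\Delta\ph\|^2$. The next lemma is proved in Appendix~\ref{app}.
\begin{lem}\label{energy}
For all $z\in\XX$ and $t,r\ge0$,
\begin{gather}
\E\HH(t)\le e^{-ct}\HH(z)+C_0,\qquad \E\int_0^t\DD\le\HH(z)+Ct,\label{E1}\\
\E e^{c\HH(t)}\le C\exp\big(ce^{-ct}\HH(z)\big),\qquad \PP\Big(\int_0^t\DD>2(\HH(z)+Ct+r)\Big)\le e^{-cr}.\label{E2}
\end{gather}
The same bounds hold for $v^x$, with $\ph$ omitted. Moreover, let $v=v^{x'}$ and set $D=\|u-v\|^2+\beta\|\nabla\ph\|^2$ and $\Gamma(t)=C\int_0^t(1+\|\nabla v\|^2)$. Then
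\begin{equation}\label{rel}
e^{-\Gamma(t)}D(t)+\nu\int_0^te^{-\Gamma}\|\nabla(u-v)\|^2\le D(0)+\MM(t).
\end{equation}
\end{lem}
Consequently, for each $T$ and uniformly for bounded $x'$,
\begin{equation}\label{rel2}
\sup_{[0,T]}D+\int_0^T\|\nabla(u-v)\|^2\to0\quad\text{in probability as }D(0)\to0 .
\end{equation}
If $y$ is constant, \eqref{rel} shows that $u=v^x$ and that $\ph$ stays constant in space. Hence \eqref{rel2} also shows that $x\mapsto v^x$ is continuous in probability with values in $L^4((0,T)\times\OO)$.

\subsection{Comparison with spatially constant solutions}
In the Neumann case, the datum $y\equiv r\in[-1,1]$ produces a solution $\ph=X^r$ of
\begin{equation}\label{sde}
\dd X=-F'(X)\,\dd t+\sum_kg_k(X)\,\dd B_k,\qquad X(0)=r .
\end{equation}
Pathwise uniqueness holds because $F''\ge-L_F$, so $X^r$ is a function of $(B_k)$ alone. In the Dirichlet case we use only $X^0\equiv0$.

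\begin{lem}\label{comp}
Let $X$ be one of these solutions. Then
\begin{equation}\label{L2}
\dd\|\ph-X\|^2+2\beta\|\nabla\ph\|^2\,\dd t\le2\kappa\|\ph-X\|^2\,\dd t+\dd\MM .
\end{equation}
If $y\le X(0)$, then $\ph\le X$ at all times, and likewise with $\ge$.
\end{lem}
\begin{proof}
Apply It\^o's formula. The transport term vanishes because $\nabla X=0$ and $u\in\Vs$. The potential contributes at most $2L_F\|\ph-X\|^2$, and the It\^o correction at most $L_2\|\ph-X\|^2$. The same computation, with $(r^\pm)^2$ approximated by convex $C^2$ functions, gives $\E\|(\ph-X)^\pm(t)\|^2\le e^{2\kappa t}\|(y-X(0))^\pm\|^2$.
\end{proof}

In particular \eqref{sde} is Feller and order preserving on $[-1,1]$. In the Neumann case, let $\pi$ be an invariant measure of \eqref{sde}, and set
\[
X=X^1,\qquad\omega(t)=\E[X^1(t)-X^{-1}(t)].
\]
By order preservation, $\omega$ is non-increasing, and it bounds the Wasserstein distance between $\operatorname{Law}X^r(t)$ and $\pi$. In the Dirichlet case set $X=0$, $\omega=0$ and $\pi=\delta_0$. We identify numbers with constant functions. Since $W$ and $(B_k)$ are independent, $\mu\otimes\pi$ is invariant for $P$.

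\subsection{Reduction to the Navier--Stokes equations}
\begin{prop}\label{red}
Let $\eps_z(s)=\E\|\ph(s)-X(s)\|^2$. If $\omega(s)+\eps_z(s)\to0$, then $\mathcal W(P_t^*\delta_z,\mu\otimes\pi)\to0$. If $\omega(s)+\eps_z(s)\le Ce^{-cs}(1+\HH(z))$ for all $s$ and $z$, then $P$ is exponentially mixing.
\end{prop}
\begin{proof}
Let $t=s+h$, where $h\ge2$ and $e^{-cs}\HH(z)\le1$. By \eqref{L2} there is $s'\in[s,s+1]$ with $\E\|\nabla\ph(s')\|^2\le C\eps_z(s)$. Let $v$ solve the Navier--Stokes equations from $u(s')$ at time $s'$, and define $D,\Gamma$ on $[s',t]$.

The first bound in \eqref{E2} gives $\PP(\HH(s')>h)\le Ce^{-ch}$, and the second then gives $\PP(\Gamma(t)>Ch)\le Ce^{-ch}$. By \eqref{rel} and \eqref{L2},
\[
\E\big[1\wedge\|Z(t)-(v(t),X(t))\|_{\Hs\times V_1}\big]\le Ce^{-ch}+Ce^{Ch}\eps_z(s)^{1/2}.
\]
Conditionally on the past up to time $s'$, the variables $v(t)$ and $X(t)$ are independent. Theorem~\ref{odasso} and \eqref{E1} therefore give
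\[
\mathcal W_b(P_t^*\delta_z,\mu\otimes\pi)\le C\big(e^{-ch}+\omega(h-1)+e^{Ch}\eps_z(s)^{1/2}\big).
\]
For the first claim, let $s\to\infty$ and then $h\to\infty$. For the second, take $h=\eta t$ with $\eta$ small. If the restrictions on $s,h$ fail, then $1\le Ce^{-ct}(1+\HH(z))$ and the bound is trivial. Finally, the second moments and the Cauchy--Schwarz inequality give $\mathcal W\le C(1+\HH(z))^{1/2}\mathcal W_b^{1/2}$.
\end{proof}

\section{Uniqueness and exponential mixing for Neumann conditions}\label{s4}
\begin{thm}\label{thN}
Consider the Neumann case, with arbitrary $\nu,\beta>0$ and $M\ge M_*$.
\begin{enumerate}[(i)]
\item $P$ has a unique invariant measure if and only if \eqref{sde} has a unique invariant measure $\pi$. In that case $\mathcal W(P_t^*\delta_z,\mu\otimes\pi)\to0$ for every $z\in\XX$.
\item $P$ is exponentially mixing if and only if $\omega$ decays exponentially.
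\item If $a>0$ on $(-1,1)$, then $P$ is exponentially mixing.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{comp} gives $X^{-1}\le\ph\le X^1$, so $\eps_z\le2|\OO|\omega$.

(i) Distinct measures $\pi$ give distinct invariant measures $\mu\otimes\pi$. Conversely, suppose that $\pi$ is unique. The laws of $X^{1}(t)$ and $X^{-1}(t)$ are stochastically monotone in $t$, so they converge. By the Feller property both limits are invariant, hence equal to $\pi$. Thus $\omega\to0$, and Proposition~\ref{red} applies.

(ii) Sufficiency follows from Proposition~\ref{red}. For necessity, start from $(0,\pm1)$ and test against the spatial mean of $y$.

(iii) We have $|X^{\pm1}(s)|<1$ almost surely for a.e.\ $s$. On $(-1,1)$ the diffusion is non-degenerate with locally Lipschitz coefficients, so the support theorem gives
\[
p:=\PP(X^1(1)<0)\,\PP(X^{-1}(1)>0)>0 .
\]
By order preservation and continuity of paths, two independent solutions of \eqref{sde} meet before time $1$ with probability at least $p$, whatever their starting points. Letting them move together after they meet gives $\omega(n)\le2(1-p)^n$.
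\end{proof}

\section{The mixing threshold for Dirichlet conditions}\label{s5}
In this section we impose Dirichlet conditions. For a solenoidal velocity $v\in L^4_{t,x}$ vanishing on $\partial\OO$, let $S(s,t)=S^v(s,t)$ be the solution operator of
\[
\partial_t\theta+v\cdot\nabla\theta=\beta\Delta\theta,\qquad\theta|_{\partial\OO}=0 .
\]
We write $\|S\|$ for its norm on $L^2$, and recall some standard facts. The operator $S(s,t)$ preserves positivity, contracts every $L^p$, and satisfies $\|S(s,t)\|\le e^{-\beta\lambda_1(t-s)}$. By Nash's inequality, $S(s,s+1)$ maps $L^2$ to $L^\infty$ with a norm independent of $v$. The adjoint is an operator of the same type, with time and velocity reversed. The energy estimate and the Ladyzhenskaya inequality give
\begin{equation}\label{Scont}
\|S^v(0,T)-S^{v'}(0,T)\|\le C\|v-v'\|_{L^4((0,T)\times\OO)} .
\end{equation}

The stationary Navier--Stokes solution $v$ is mixing by Theorem~\ref{odasso}. By Kingman's theorem the limit
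\[
\Lambda=-\lim_{t\to\infty}t^{-1}\log\|S^v(0,t)\|
\]
exists almost surely and is deterministic. It does not depend on $F$ or on the $g_k$. We assume that each $g_k$ is differentiable at $0$, and set
\[
\sigma_k=g_k'(0),\qquad\kappa_0=-F''(0)-\tfrac12\textstyle\sum_k\sigma_k^2,\qquad\lp=\kappa_0-\Lambda .
\]

\begin{thm}\label{thD}
For all $\nu,\beta>0$ there is $M_0=M_0(\nu,\beta,L_1,\kappa,\OO)\ge M_*$ with the following properties.
\begin{enumerate}[(i)]
\item If $\lp<0$ and $M\ge M_0$, then $P$ is exponentially mixing, with invariant measure $\mu\otimes\delta_0$.
\item If $\lp\ge0$, then $P$ is not exponentially mixing.
\item If $\lp>0$, then $P$ has at least three ergodic invariant measures: $\mu\otimes\delta_0$, another one carried by $\{y\ge0\}$, and another one carried by $\{y\le0\}$.
\end{enumerate}
If $\beta\lambda_1>\kappa$, then exponential mixing holds with $M_0=M_*$, even if the $g_k$ are not differentiable at $0$.
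\end{thm}

The last assertion already covers the large-$\beta$ regime of \cite{DSZ}. For the potential \eqref{FH}, the theorem places the transition at the temperature $\Theta=\Theta_0-\frac12\sum_k\sigma_k^2-\Lambda$.

\begin{prop}\label{bounds}
There is $C=C(\OO)$ such that
\[
\beta\lambda_1\le\Lambda\le\min\Big\{\beta\lambda_1+\frac{CL_1}{\nu\beta},\ C\beta+C\Big(\frac{\beta L_1}{\nu}\Big)^{1/3}\Big\}.
\]
\end{prop}
Theorem~\ref{thD} and Proposition~\ref{bounds} immediately give the following.
\begin{cor}\label{corD}
If $\beta\lambda_1>\kappa_0$ and $M\ge M_0$, then $P$ is exponentially mixing. This covers every $\beta>0$ when $\kappa_0\le0$. If $\kappa_0>0$, uniqueness fails for all sufficiently small $\beta$. It also fails for any given $\beta<\kappa_0/\lambda_1$ once $L_1/\nu$ is small enough.
\end{cor}

\subsection{The passive scalar}
Let $\chi\in W^{1,\infty}\cap H_0^1$ with $\|\chi\|=1$, let $0\le\theta\in H^1_0$, and put $f=\log(\theta+\eps)$. Integration by parts gives
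\begin{equation}\label{log}
\Big\langle\beta\Delta\theta-v\cdot\nabla\theta,\frac{\chi^2}{\theta+\eps}\Big\rangle=\beta\int\chi^2|\nabla f|^2-\int(2\beta\chi\nabla\chi+\chi^2v)\cdot\nabla f .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{bounds}]
The lower bound was noted above. Take $v$ stationary, so that $\E\|\nabla v\|^2\le L_1/(2\nu)$ by the energy balance, and let $\theta=S(0,t)1$. Then \eqref{log} equals $\frac{\dd}{\dd t}\int\chi^2f$. Suppose that it is at least $-R(v)$. Letting $\eps\to0$ and using Jensen's inequality, we get $\log\|S(0,t)\|\ge-C-\int_0^tR(v)$. Hence $\Lambda\le\E R(v)$.

For $\chi=e_1$, completing the square gives
\[
R=\frac1{4\beta}\|2\beta\nabla e_1+e_1v\|^2=\beta\lambda_1+\frac{\|e_1v\|^2}{4\beta},
\]
which proves the first upper bound.

For the second, let $\chi$ be a multiple of $\min\{1,\operatorname{dist}(\cdot,\partial\OO)/\delta\}$, with $\delta\le\delta_0(\OO)$. On each component of the boundary layer $\OO_\delta$ of width $\delta$, write $v=\nabla^\perp\Psi$ with $\Psi=0$ on $\partial\OO$. The field $\chi^2v+\Psi\nabla^\perp\chi^2$ is divergence free in $\OO$. We may therefore replace $\chi^2v$ by $-\Psi\nabla^\perp\chi^2$ in \eqref{log}, and obtain
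\[
R=\beta\|\nabla\chi\|^2+\beta^{-1}\|\Psi\nabla\chi\|^2\le C\beta\delta^{-1}+C\beta^{-1}\delta^2\|\nabla v\|^2 .
\]
Here we used $\int_{\OO_\delta}\Psi^2\le C\delta^2\int_{\OO_\delta}|v|^2\le C\delta^4\|\nabla v\|^2$. Now choose $\delta=\min\{\delta_0,(\nu\beta^2/L_1)^{1/3}\}$.
\end{proof}
The exponent $1/3$ is the analogue of the $\mathrm{Pe}^{2/3}$ bound for wall-to-wall heat transport, see \cite{TD}.

For non-negative $\theta\ne0$ define
\[
\ell(\theta)=\int e_1^2\log\theta,\qquad\II(\theta)=\sup_{\eps>0}\int e_1^2|\nabla\log(\theta+\eps)|^2,\qquad\JJ(\theta)=\II(\theta)+\frac{\|\nabla\theta\|^2}{\|\theta\|^2}.
\]
For $\chi=e_1$, the expression \eqref{log} is at least
\begin{equation}\label{log2}
\frac\beta2\int e_1^2|\nabla f|^2-C(1+\|v\|^2).
\end{equation}
Jensen's inequality for the probability measure with density $e_1^2$ gives, for $\theta,\zeta\ge0$,
\begin{equation}\label{jensen}
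\ell(\theta)\le\log\|\theta\|+C,\qquad\log(\theta,\zeta)\ge\ell(\theta)+\ell(\zeta)-C .
\end{equation}
The functional $\JJ$ allows us to reverse the first of these inequalities.

\begin{lem}\label{shape}
If $0\le\theta\in H^1_0$ and $\JJ(\theta)\le K$, then $\ell(\theta)\ge\log\|\theta\|-C_K$.
\end{lem}
\begin{proof}
By scaling, assume $\|\theta\|=1$, so that $\|\theta\|_4^4\le CK$. The set $A=\{\theta\ge(2|\OO|)^{-1/2}\}$ satisfies $\int_A\theta^2\ge1/2$. Hence $|A|\ge c/K$, and so $\int_Ae_1^2\ge c_K>0$. Let $f=\log(\theta+\eps)$ and $\bar f=\int e_1^2f$. The spectral gap of the Dirichlet Laplacian, applied to $e_1(f-\bar f)$, gives
\[
(\lambda_2-\lambda_1)\int e_1^2(f-\bar f)^2\le\int e_1^2|\nabla f|^2\le K .
\]
Restricting the first integral to $A$ gives $\bar f\ge-C_K$. Let $\eps\to0$.
\end{proof}

\begin{lem}\label{linear}
\begin{enumerate}[(i)]
\item For all $R,\eta>0$, $\ \sup_{\|x\|\le R}\PP\big(\|S^{v^x}(0,T)\|>e^{(\eta-\Lambda)T}\big)\to0$ as $T\to\infty$.
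\item Let $m_K(T)=\inf\{\|S^v(0,T)\theta\|:\theta\ge0,\ \|\theta\|=1,\ \ell(\theta)\ge-K\}$. If $v$ is stationary, then $\liminf_{T\to\infty}T^{-1}\log m_K(T)\ge-\Lambda$ almost surely.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $q,T_0>0$, the function $h(x)=\E\|S^{v^x}(0,T_0)\|^{q/T_0}$ is bounded, and it is continuous by \eqref{Scont}. Let $n=\lfloor T/T_0\rfloor$. Submultiplicativity and the arithmetic--geometric mean inequality give
\[
\E\|S^{v^x}(0,T)\|^{q/(nT_0)}\le\frac1n\sum_{j<n}\E h(v^x(jT_0)).
\]
By Theorem~\ref{odasso}, the right-hand side tends to $\int h\,\dd\mu$ uniformly for $\|x\|\le R$. By Markov's inequality, the upper limit in (i) is at most $e^{q(\Lambda-\eta)}\int h\,\dd\mu$. As $T_0\to\infty$ this tends to $e^{-q\eta}$, and $q$ is arbitrary.

(ii) Let $\zeta(s)=S(s,T)^*1$ for $s\in[0,T]$, so that $0\le\zeta\le1$. Nash's bound and positivity give $\|S(0,T+1)\|\le C\|\zeta(0)\|$. Hence $\log\|\zeta(0)\|\ge-\Lambda T-o(T)$. By \eqref{log2} and the energy identity, for $s\le s'\le T$,
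\[
\ell(\zeta(s))\ge\ell(\zeta(s'))+\int_s^{s'}\Big[\frac\beta2\II(\zeta)-C(1+\|v\|^2)\Big],\qquad
\beta\int_0^T\frac{\|\nabla\zeta\|^2}{\|\zeta\|^2}=\log\frac{\|\zeta(T)\|}{\|\zeta(0)\|}.
\]
Since $\ell(\zeta(0))\le0=\ell(\zeta(T))$, the ergodic theorem gives $\int_0^T\JJ(\zeta)\le CT$ for large $T$, with $C$ deterministic. Given $\eta\in(0,1)$, choose $s\le\eta T$ with $\JJ(\zeta(s))\le C/\eta$. Lemma~\ref{shape} and $\|\zeta(s)\|\ge\|\zeta(0)\|$ yield
\[
\ell(\zeta(0))\ge\log\|\zeta(s)\|-C_\eta-C\int_0^{\eta T}(1+\|v\|^2)\ge-\Lambda T-C\eta T-o(T).
\]
Finally, $|\OO|^{1/2}\|S(0,T)\theta\|\ge(\theta,\zeta(0))$. Apply \eqref{jensen} and let $\eta\to0$.
\end{proof}

\subsection{Linearisation at the invariant set}
Let $\EE(t)=\exp(\kappa_0t+\sum_k\sigma_kB_k(t))$. Then $t^{-1}\log\EE(t)\to\kappa_0$ almost surely.
\begin{lem}\label{lin}
For all $T,R>0$, uniformly for $\|x\|\le R$,
\[
\|\nabla y\|^{-1}\sup_{t\le T}\|\ph(t)-\EE(t)S^{v^x}(0,t)y\|\to0\quad\text{in probability as }\|\nabla y\|\to0 .
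\]
\end{lem}
\begin{proof}
Put $\eps=\|\nabla y\|$, $v=v^x$, $\psi=\eps^{-1}\EE S^v(0,\cdot)y$ and $\xi=\eps^{-1}\ph-\psi$. Since $H_0^1\subset L^6$, we have $\|\psi(t)\|_6\le C\EE(t)$. Let $q(r)=-F'(r)/r$ and $\gamma_k(r)=g_k(r)/r$, extended by continuity at $0$. Then $q\le L_F$, $|q|\le C(1+|F'|)$ and $\sum_k\gamma_k^2\le L_2$. The function $\varsigma(r)=\sum_k(\gamma_k(r)-\sigma_k)^2$ is bounded and tends to $0$ as $r\to0$. We have $\xi(0)=0$ and
\[
\dd\xi=\big[\beta\Delta\xi-u\cdot\nabla\xi-(u-v)\cdot\nabla\psi+q(\ph)\xi+(q(\ph)-q(0))\psi\big]\dd t+\sum_k\big[\gamma_k(\ph)\xi+(\gamma_k(\ph)-\sigma_k)\psi\big]\dd B_k .
\]
In It\^o's formula for $\|\xi\|^2$ we use
\[
|\langle(u-v)\cdot\nabla\psi,\xi\rangle|\le\|u-v\|_4\|\psi\|_4\|\nabla\xi\|,\qquad
|((q(\ph)-q(0))\psi,\xi)|\le\|q(\ph)-q(0)\|_{3/2}\|\psi\|_6\|\xi\|_6 .
\]
Absorbing $\|\nabla\xi\|^2$ in the diffusion term, we obtain
\[
\dd\|\xi\|^2\le C\|\xi\|^2\dd t+C\EE^2\mathcal R\,\dd t+\dd\MM,\qquad\mathcal R=\|\nabla(u-v)\|^2+\|q(\ph)-q(0)\|_{3/2}^2+\|\varsigma(\ph)\| .
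\]
By \eqref{rel2}, both $\int_0^T\|\nabla(u-v)\|^2$ and $\sup_{[0,T]}\|\ph\|$ tend to $0$ in probability. For every $\eta>0$,
\[
\|q(\ph)-q(0)\|_{3/2}\le C\sup_{|r|\le\eta}|q(r)-q(0)|+C(1+\|F'(\ph)\|)\,|\{|\ph|>\eta\}|^{1/6}.
\]
Together with \eqref{Fp}, this shows that $\int_0^T\EE^2\mathcal R\to0$ in probability. Stopping when this integral reaches a small level, we conclude that $\sup_{[0,T]}\|\xi\|\to0$ in probability.
\end{proof}

\subsection{Accessibility by stirring}
The first lemma follows the large-drift method of \cite{BHN}.
\begin{lem}\label{stir}
For every $\eps>0$ there is $U\in\Vs\cap C^\infty(\overline\OO)$ such that the solution $\phi\ge0$ of $-\beta\Delta\phi-U\cdot\nabla\phi=1$, $\phi|_{\partial\OO}=0$, satisfies $\|\phi\|\le\eps$.
\end{lem}
\begin{proof}
Denote the coordinates by $(s_1,s_2)$, and let $\Psi=e_1^2\sin(ns_1+b)$. By Sard's theorem we can choose $b$ so that the lines $\{\sin(ns_1+b)=0\}$ are transversal to $\partial\OO$. Let $\phi_A$ be the solution for $U=A\nabla^\perp\Psi$. Since $\beta\|\nabla\phi_A\|^2=\int\phi_A$, a subsequence converges as $A\to\infty$, weakly in $H^1_0$ and strongly in $L^2$. The limit $\bar\phi$ satisfies $\nabla^\perp\Psi\cdot\nabla\bar\phi=0$ and $\beta\|\nabla\bar\phi\|^2\le\int\bar\phi$.

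Near a point of $\OO$ on one of the lines, $(\Psi,s_2)$ are smooth coordinates, in which $\bar\phi$ depends only on $\Psi$. Extend $\bar\phi$ by zero outside $\OO$. Its trace on each line is then a compactly supported step function in $H^{1/2}(\mathbb R)$, so it is zero. The Poincar\'e inequality on the strips between the lines gives $\|\nabla\bar\phi\|\ge n\|\bar\phi\|$. Hence $\|\bar\phi\|\le|\OO|^{1/2}/(\beta n^2)$. Choose $n$ large, and then $A$ large.
\end{proof}

\begin{prop}\label{access}
There is $M_0=M_0(\nu,\beta,L_1,\kappa,\OO)\ge M_*$ such that the following holds if $M\ge M_0$. For every $R$ and every sufficiently large $T$,
\[
\inf_{\HH(z)\le R}\PP\big(\|\ph(T)\|^2\le Ce^{-T},\ \HH(T)\le CT\big)>0,
\]
where $C$ does not depend on $T$.
\end{prop}
\begin{proof}
\emph{Step 1: a weighted norm.} Take $U,\phi$ from Lemma~\ref{stir}, and let $N=\int(\phi+\eps)\ph^2\ge\eps\|\ph\|^2$. It\^o's formula and the equation for $\phi$ give
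\[
\dd N\le\Big[-\|\ph\|^2-2\beta\eps\|\nabla\ph\|^2+2\kappa N+\int\ph^2(u-U)\cdot\nabla\phi\Big]\dd t+\dd\MM .
\]
By the Ladyzhenskaya inequality, $N\le\eps(\|\ph\|^2+C\|\ph\|\|\nabla\ph\|)$. We may therefore fix $\eps=\eps(\beta,\kappa,\OO)$ so that $(2\kappa+2)N\le\|\ph\|^2+\beta\eps\|\nabla\ph\|^2$. The last integral in the bracket is at most $\beta\eps\|\nabla\ph\|^2+C_1\|u-U\|^2N$. Hence
\begin{equation}\label{N}
N(t)\exp\Big(2t-C_1\int_0^t\|u-U\|^2\Big)\le N(0)+\MM(t),
\end{equation}
where $\MM$ is a stochastic integral with respect to the $B_k$.

\emph{Step 2: change of measure.} Let $\eta=\nu\alpha_M$ and $h=-\eta G_1^{-1}(u)(u-U)$, and define
\[
\frac{\dd\QQ}{\dd\PP}=\exp\Big(\int_0^T(h,\dd W)-\frac12\int_0^T|h|^2\Big).
\]
By \eqref{E2}, Novikov's condition holds on short intervals, so $\QQ$ is a probability measure. Under $\QQ$ the $B_k$ are still Brownian motions, and the velocity equation has the additional drift $-\eta\Pi_M(u-U)$.

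Let $D=\|u-U\|^2+\beta\|\nabla\ph\|^2$. In It\^o's formula for $D$, the coupling terms cancel as in Appendix~\ref{app}, except for $2\beta(\Delta\ph\nabla\ph,U)$. Since $\|\nabla\ph\|^2\le|\OO|^{1/2}\|\Delta\ph\|$, we have
\[
2\beta(\Delta\ph\nabla\ph,U)+2\kappa\beta\|\nabla\ph\|^2\le2\beta^2\|\Delta\ph\|^2+C .
\]
As $U$ is smooth, the remaining viscous, convective and It\^o terms contribute at most $-2\nu\|\nabla(u-U)\|^2+C(1+\|u-U\|^2)$. Also $\nu\|\nabla f\|^2+\eta\|\Pi_Mf\|^2\ge\eta\|f\|^2$ for $f\in\Vs$. Therefore, under $\QQ$,
\[
\dd D+2\eta\|u-U\|^2\dd t\le C_2(1+\|u-U\|^2)\,\dd t+\dd\MM,
\]
where $C_1,C_2$ do not depend on $M$ or $G_1^{-1}$. Choose $M_0\ge M_*$ with $\nu\alpha_{M_0}\ge\max\{C_2,16C_1C_2\}$. If $T$ is so large that $D(0)\le C_2T$ whenever $\HH(z)\le R$, then
\begin{equation}\label{Q}
\E_\QQ D(T)+\eta\,\E_\QQ\int_0^T\|u-U\|^2\le2C_2T .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{N} and \eqref{Q}, each of the following events has $\QQ$-probability at most $1/8$:
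\[
C_1\int_0^T\|u-U\|^2>T,\qquad D(T)>16C_2T,\qquad N(T)e^{2T-C_1\int_0^T\|u-U\|^2}>8N(0).
\]
So the event $A$ in the statement satisfies $\QQ(A)\ge1/2$. By \eqref{Q}, $\E_\QQ\int_0^T|h|^2\le C_T$. Hence there is $L$, uniform over $\HH(z)\le R$, with $\QQ(\log(\dd\QQ/\dd\PP)>L)\le1/4$. It follows that $\PP(A)\ge e^{-L}/4$.
\end{proof}

\subsection{Exponential mixing below the threshold}
\begin{proof}[Proof of Theorem~\ref{thD}(i) and of its last assertion]
By Proposition~\ref{red}, it suffices to show that
\begin{equation}\label{goal}
\E\|\ph(t)\|^2\le Ce^{-ct}(1+\HH(z)).
\end{equation}
If $\beta\lambda_1>\kappa$, this follows from \eqref{L2} and the Poincar\'e inequality. Assume now that $\lp<0$ and $M\ge M_0$. For $y\ne0$ let $\Xi_T=\|\ph(T)\|/\|y\|$. By \eqref{L2} and Jensen's inequality, $\E\Xi_T^{2/T}\le e^{2\kappa}$ for $T\ge1$.

\emph{Step 1: local contraction.} We claim that for every $R$ and all large $T$ there is $\delta>0$ such that
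\begin{equation}\label{loc}
\E\Xi_T^{1/T}\le e^{\lp/2}\qquad\text{if }\HH(z)\le R,\ 0<\|y\|\le\delta .
\end{equation}
By the Cauchy--Schwarz inequality, $\E\Xi_T^{1/T}\le e^{3\lp/4}+e^\kappa\,\PP(\Xi_T>e^{3\lp T/4})^{1/2}$. It is thus enough to make this probability smaller than a prescribed $p>0$.

By \eqref{L2} there is $s\in[0,1]$ with $\E\|\nabla\ph(s)\|^2\le C\|y\|^2$. So for some $K=K(p,R)$ we have $\|u(s)\|\le K$ and $\|\ph(s)\|+\|\nabla\ph(s)\|\le K\|y\|$, outside an event of probability $p/3$. Restart the system at time $s$. By Lemma~\ref{linear}(i), for large $T$ the linearised solution at time $T$ has norm at most $\frac12e^{3\lp T/4}\|y\|$, outside a further event of probability $p/3$. For such $T$ and small $\delta$, Lemma~\ref{lin} gives the same bound for the linearisation error. This proves \eqref{loc}.

\emph{Step 2: large energies.} Choose $b>0$ with $e^{\lp/2}(1+bC_0)<1$. Then choose $R$ with $e^\kappa(1+bC_0)\le(1+bR)/4$. Finally choose $T\ge1$ and $\delta$ satisfying \eqref{loc} and $e^{\kappa-cT}\le1/4$. Let $V(z)=\|y\|^{1/(2T)}(1+b\HH(z))^{1/2}$. By \eqref{E1},
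\[
(P_TV)^2\le\|y\|^{1/T}\,\E\Xi_T^{1/T}\,(1+bC_0+be^{-cT}\HH).
\]
Use \eqref{loc} if $\HH\le R$, and $\E\Xi_T^{1/T}\le e^\kappa$ if $\HH>R$. This gives $\alpha<1$ with $P_TV\le\alpha V$ on $\{\|y\|\le\delta\}$. Consequently $\varrho=\min\{1,\delta^{-1/(2T)}V\}$ satisfies $P_T\varrho\le\alpha\varrho$ on $\{\varrho<1\}$.

\emph{Step 3: a global Lyapunov function.} By Proposition~\ref{access}, there are a large multiple $T'$ of $T$ and $p_0>0$ such that $P_{T'}\varrho\le1-p_0$ on $\{\HH\le4C_0\}$. On $\{\HH>4C_0\}$ we have $P_{T'}\HH\le\HH/2$ by \eqref{E1}. Choose $b'>0$ with $\max\{\alpha,1-p_0\}(1+b'C_0)<1$ and, as in \cite{HMS}, put $Y=\varrho^{1/2}(1+b'\HH)^{1/2}$.

Let $T(z)=T$ if $\varrho(z)<1$, and $T(z)=T'$ otherwise. We apply $(P_tY)^2\le(P_t\varrho)(1+b'P_t\HH)$ in each of the regions $\{\varrho<1\}$, $\{\varrho=1,\HH\le4C_0\}$ and $\{\varrho=1,\HH>4C_0\}$. This gives $\alpha'<1$ such that $P_{T(z)}Y(z)\le\alpha'Y(z)$ for all $z$.

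Define $t_0=0$ and $t_{n+1}=t_n+T(Z(t_n))$. Then $\E Y(Z(t_n))\le(\alpha')^nY(z)$. Since $|y|\le1$, we have $\|y\|^2\le CY(z)$. The event $\{t_n\le t<t_{n+1}\}$ is determined at time $t_n$, and it is empty unless $n>t/T'-1$. By \eqref{L2},
\[
\E\|\ph(t)\|^2\le e^{2\kappa T'}\sum_{n>t/T'-1}\E\|\ph(t_n)\|^2\le Ce^{-ct}Y(z),
\]
which implies \eqref{goal}.
\end{proof}

\subsection{Failure of mixing and of uniqueness}
Fix $z=(0,e_1/(2\|e_1\|_\infty))$, so that $\ph\ge0$ by Lemma~\ref{comp}. Let $\vartheta_\tau=\tau^{-1}\int_0^\tau P_t^*\delta_z\,\dd t$.
\begin{prop}\label{lower}
If $\vartheta_\tau$ converges weakly to $\mu\otimes\delta_0$ as $\tau\to\infty$, then $\limsup_{t\to\infty}t^{-1}\log\E\|\ph(t)\|\ge\lp$.
\end{prop}
\begin{proof}
Write $\ell(t)$, $\II(t)$, $\JJ(t)$ for the functionals evaluated at $\ph(t)$.

\emph{Step 1: averaged bounds.} Apply It\^o's formula to $\int e_1^2\log(\ph+\eps)$. We use \eqref{log2}, together with $|F'(r)|/r\le C(1+|F'(r)|)$ and $a(r)\le L_2r^2$ for $r>0$. Let $\eps\to0$, first with $s=0$, which shows that $\ell(t)$ is integrable. For $s\le t$ we obtain
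\begin{equation}\label{ell}
\ell(t)-\ell(s)\ge\int_s^t\Big[\frac\beta2\II-\mathcal G\Big]+\MM(t)-\MM(s),\qquad\mathcal G=C(1+\|u\|^2+\|F'(\ph)\|),
\end{equation}
where $\dd\langle\MM\rangle\le L_2\,\dd t$. By \eqref{Fp} and \eqref{E2}, $\E\int_0^t\mathcal G^2\le C(1+t)$. Since $\ell\le0$, it follows that $-\E\ell(t)$ and $\E\int_0^t\II$ are at most $C(1+t)$. Next, \eqref{L2}, It\^o's formula for $\log(\|\ph\|^2+\eps)$ and \eqref{jensen} give
\[
\beta\,\E\int_0^t\frac{\|\nabla\ph\|^2}{\|\ph\|^2}\le\kappa t+C-\E\log\|\ph(t)\|\le C(1+t).
\]
Thus $\E\int_0^t\JJ\le C(1+t)$.

Let $\PP_\tau$ and $\E_\tau$ include a choice of $t$ that is uniform in $[0,\tau]$ and independent of the noise. For $1\le T\le\tau$ put $A_T=(\ell(t+T)-\ell(t))/T$. By \eqref{ell} and the last bound,
\begin{equation}\label{ui}
\E_\tau(A_T^-)^2\le C,\qquad\PP_\tau\big(\max\{\JJ(t),\JJ(t+T)\}>K\big)\le C/K,
\end{equation}
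with $C$ independent of $T,\tau,K$.

\emph{Step 2: growth over one time window.} Fix $\eta\in(0,1)$, let $K=1/\eta$, and let $C_K$ be the constant of Lemma~\ref{shape}. By Lemma~\ref{linear}(ii), for all large $T$ the event
\[
\EE(T)\,m_{C_K}(T)>e^{(\lp-\eta)T}
\]
has probability at least $1-\eta$ for the stationary flow. For the flow $v^x$, its probability is lower semicontinuous in $x$ by \eqref{Scont}. Under $\PP_\tau$, the law of $u(t)$ tends to $\mu$ and $\|\nabla\ph(t)\|\to0$ in probability. So, for large $\tau$, the event has $\PP_\tau$-probability at least $1-2\eta$ for the Navier--Stokes flow and Brownian motions restarted at time $t$, with initial velocity $u(t)$.

On $\{\JJ(t)\le K\}$, the function $\ph(t)/\|\ph(t)\|$ is admissible in the definition of $m_{C_K}$, and $\|\nabla\ph(t)\|\le\sqrt K\|\ph(t)\|$. By the Markov property, Lemma~\ref{lin} and \eqref{ui}, for large $\tau$ we have
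\[
\|\ph(t+T)\|\ge\tfrac12e^{(\lp-\eta)T}\|\ph(t)\|\qquad\text{and}\qquad\JJ(t+T)\le K,
\]
outside an event of $\PP_\tau$-probability $C\eta$. When these two bounds hold, Lemma~\ref{shape} and \eqref{jensen} give $A_T\ge\lp-\eta-(C_K+C)/T$. Fix $T$ so large that this is at least $\lp-2\eta$. The first bound in \eqref{ui} controls the exceptional event, and we obtain
\[
\liminf_{\tau\to\infty}\E_\tau A_T\ge\lp-C\sqrt\eta .
\]

\emph{Step 3: conclusion.} We have
\[
\E_\tau A_T=\frac1{\tau T}\Big(\int_\tau^{\tau+T}\E\ell-\int_0^T\E\ell\Big).
\]
As $\eta$ is arbitrary, $\limsup_{t\to\infty}t^{-1}\E\ell(t)\ge\lp$. Finally, $\E\ell(t)\le\log\E\|\ph(t)\|+C$ by \eqref{jensen} and Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}(ii)--(iii)]
If $P$ is exponentially mixing, its invariant measure is $\mu\otimes\delta_0$. Then $\vartheta_\tau\to\mu\otimes\delta_0$ and $\E\|\ph(t)\|\le Ce^{-ct}$, so Proposition~\ref{lower} gives $\lp<0$. This proves (ii).

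Let $\lp>0$. By \eqref{E1} and the compactness of $\Vs\times V_2$ in $\Hs\times V_1$, the family $(\vartheta_\tau)_{\tau\ge1}$ is tight. Its limit points are invariant by the Feller property, and they are carried by the closed set $\{y\ge0\}$. Since $|\ph|\le1$, Proposition~\ref{lower} shows that some limit point differs from $\mu\otimes\delta_0$. By ergodic decomposition, there is an ergodic measure $\vartheta^+\ne\mu\otimes\delta_0$ carried by $\{y\ge0\}$.

Replacing $\ph$ by $-\ph$ preserves $\lp$ and all the properties used above. It gives an ergodic measure $\vartheta^-\ne\mu\otimes\delta_0$ carried by $\{y\le0\}$. The only invariant measure carried by $\{y=0\}$ is $\mu\otimes\delta_0$. Hence this measure is ergodic, and $\vartheta^+\ne\vartheta^-$.
\end{proof}

\appendix
\section{A priori estimates}\label{app}
\begin{proof}[Proof of Lemma~\ref{energy}]
By (A3), the noise coefficient of $\ph$ takes values in $V_1$, so the variational It\^o formula applies to $\|\nabla\ph\|^2$. Truncating the monotone function $F'(r)+L_Fr$ shows that $(\Delta\ph,F'(\ph))\le L_F\|\nabla\ph\|^2$. Hence
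\begin{equation}\label{grad}
\beta\,\dd\|\nabla\ph\|^2+2\beta^2\|\Delta\ph\|^2\dd t\le\big[2\beta(\Delta\ph\nabla\ph,u)+2\kappa\beta\|\nabla\ph\|^2\big]\dd t+\dd\MM .
\end{equation}
Up to a gradient, the force $w\nabla\ph$ equals $-\beta\Delta\ph\nabla\ph$. Its work therefore cancels the first term on the right of \eqref{grad}. Using $\|\nabla\ph\|^2\le|\OO|^{1/2}\|\Delta\ph\|$, we obtain
\[
\dd\HH+\DD\,\dd t\le C\,\dd t+\dd\MM,\qquad2c\HH\le\DD,\qquad c\,\dd\langle\MM\rangle\le\DD\,\dd t,
\]
for a small $c>0$. This gives \eqref{E1}. With $k(r)=ce^{-c(t-r)}$ for $r\le t$, it also gives
\[
\dd(k\HH)\le Ck\,\dd r+k\,\dd\MM-\tfrac12k^2\dd\langle\MM\rangle,\qquad
\tfrac12\int_0^t\DD\le\HH(z)+Ct+\MM(t)-\tfrac c2\langle\MM\rangle(t).
\]
The exponential supermartingale inequality now yields \eqref{E2}. The estimates for $v^x$ are the special case $\nabla\ph=0$ of this computation.

For \eqref{rel}, add \eqref{grad} to It\^o's formula for $\|u-v\|^2$. The only cubic terms that remain are
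\[
2\beta|(\Delta\ph\nabla\ph,v)|=2\beta\Big|\int\nabla v:\nabla\ph\otimes\nabla\ph\Big|\le C\|\nabla v\|\|\nabla\ph\|\|\Delta\ph\|
\]
and
\[
2|((u-v)\cdot\nabla v,u-v)|\le C\|\nabla v\|\|u-v\|\|\nabla(u-v)\| .
\]
Here we used the Ladyzhenskaya inequality and $\|\nabla\ph\|_{H^1}\le C\|\Delta\ph\|$, which holds for both boundary conditions. Young's inequality and (A2) give
\[
\dd D+\nu\|\nabla(u-v)\|^2\dd t\le C(1+\|\nabla v\|^2)D\,\dd t+\dd\MM .
\]
Multiplying by $e^{-\Gamma}$ proves \eqref{rel}.
\end{proof}

\end{document}
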